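\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{St}[Le]{Proposition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Le]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the sharp Uncertainty Principle for Fourier transforms in $L_{p,q}(\R^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $2<p<\infty$ and $1<q<\infty$. Dobronravov has shown that the spectrum of a non-zero function from $L_{p,q}(\R^d)$ can have zero $(\frac{2d}{p},\beta)$-Netrusov--Hausdorff capacity precisely when $\beta>\frac{q}{2(q-1)}$. We give a short self-contained proof of this theorem, including its versions for $\sigma$-finite sets and for measures. Both directions come from one elementary inequality for sums in a Lorentz space. The argument also answers Dobronravov's question on Hausdorff measures with a general gauge.
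\end{abstract}

\section{Introduction}

The Uncertainty Principle (UP) forbids a non-zero distribution to be very concentrated while its Fourier transform is very small (see~\cite{HJ}). Here concentration is measured by the size of the support, and smallness by summability. The classical result of this kind involves the Hausdorff measure $\mathcal{H}_\alpha$.

\begin{Th}\label{classical}
If $1\leqslant p<\frac{2d}{\alpha}$, then a compact set $S\subset\R^d$ with $\mathcal{H}_\alpha(S)<\infty$ supports no non-zero distribution with Fourier transform in $L_p(\R^d)$.
\end{Th}

The strict inequality is essential.

\begin{Th}[Dobronravov~\cite{D1}]\label{endpoint}
For every $p\in(2,\infty)$, some compact set of zero $\mathcal{H}_{\frac{2d}{p}}$ measure supports a probability measure with Fourier transform in $L_p(\R^d)$.
\end{Th}

The exact form of the UP at the endpoint was found in~\cite{D2}. Our purpose is to prove it in a simpler way.

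\subsection{History}

Theorem~\ref{classical} goes back to Salem~\cite{Salem} and Beurling~\cite{Beurling} on the line, and to Edgar--Rosenblatt and Kahane in higher dimensions; references may be found in~\cite{D1}. Random constructions of Salem~\cite{Salem} and Kahane~\cite{Kahane} show that it fails for $p>\frac{2d}{\alpha}$. At $p=\frac{2d}{\alpha}$ it survives for $C^1$-surfaces (Agranovsky and Narayanan~\cite{AN}) and for sets of finite packing measure (Raani~\cite{Raani}).

The set functions suited to the endpoint come from Netrusov's work on Besov capacities~\cite{Net1,Net2}. As explained in~\cite{D2}, his estimates give Theorem~\ref{distr} below for compact sets of zero capacity. The extension to $\sigma$-finite sets, the statement for measures, and the sharpness are the results of~\cite{D2}.

The proof of the UP in~\cite{D2} passes to a Besov space. It replaces the distribution by a positive measure, using a minimax theorem and Netrusov's comparison of two capacities. It then applies a Frostman-type lemma and interpolation of weighted sequence spaces. The example in~\cite{D2} is built on a weighted tree of cubes that are subdivided one at a time, and its estimate requires an asymptotic additivity property of the Lorentz quasi-norm. None of these tools is needed below.

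\subsection{Results}

We write $q'$ for the exponent conjugate to $q$, and $F^*$ for the non-increasing rearrangement of $|F|$.

\begin{Def}
For $1<p<\infty$ and $1\leqslant q\leqslant\infty$, the Lorentz space $L_{p,q}(\R^d)$ consists of the functions $F$ for which
\begin{equation}
\|F\|_{L_{p,q}}=\big\|t^{\frac1p}F^*(t)\big\|_{L_q(\R_+,\frac{dt}{t})}<\infty.
\end{equation}
\end{Def}

\begin{Def}
Put $\Delta_k=[2^{-k-1},2^{-k})$. For $A\subset\R^d$ and $0<\beta<\infty$, let
\begin{equation}\label{NH}
\mathcal{H}_{\alpha,\beta}(A,\delta)=\inf\sum_k\Big(\sum_{\diam D_j\in\Delta_k}(\diam D_j)^\alpha\Big)^\beta,
\end{equation}
where $\{D_j\}$ runs over the at most countable coverings of $A$ by sets of diameter less than $\delta$. For $\beta=\infty$, take the supremum of the inner sums over $k$ instead. The Netrusov--Hausdorff capacity of $A$ is $\mathcal{H}_{\alpha,\beta}(A)=\sup_{\delta>0}\mathcal{H}_{\alpha,\beta}(A,\delta)$.
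\end{Def}

A set is $\sigma$-finite for $\mathcal{H}_{\alpha,\beta}$ if it is a countable union of sets of finite capacity. We prove the following three theorems, which contain Theorems~1.7, 1.8 and~1.9 of~\cite{D2}.

\begin{Th}\label{distr}
Suppose $2<p<\infty$ and $1\leqslant q<\infty$. If a tempered distribution $\zeta$ satisfies $\hat\zeta\in L_{p,q}(\R^d)$ and its support is $\sigma$-finite for $\mathcal{H}_{\frac{2d}{p},\frac{q'}{2}}$, then $\zeta=0$.
\end{Th}

\begin{Th}\label{meas}
Suppose $2<p<\infty$ and $1\leqslant q<\infty$. If a complex Borel measure $\mu$ of bounded variation satisfies $\hat\mu\in L_{p,q}(\R^d)$, then every set that is $\sigma$-finite for $\mathcal{H}_{\frac{2d}{p},\frac{q'}{2}}$ is $|\mu|$-null.
\end{Th}

\begin{Th}\label{example}
Suppose $2<p<\infty$, $1<q<\infty$ and $\beta>\frac{q'}{2}$. Then some compact set $S\subset\R^d$ with $\mathcal{H}_{\frac{2d}{p},\beta}(S)=0$ supports a probability measure $\mu$ with $\hat\mu\in L_{p,q}(\R^d)$.
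\end{Th}

Since $\ell_\beta$ quasi-norms decrease in $\beta$, a set of zero $\mathcal{H}_{\alpha,\beta}$ capacity has zero capacity for every larger $\beta$. Thus Theorems~\ref{distr} and~\ref{example} give the criterion stated in the abstract, and it suffices to prove Theorem~\ref{example} for finite $\beta$.

Two observations shorten the proof. First, the distribution $\zeta$ determines a sequence $a\in\ell_q$, and this sequence defines a countably subadditive cost of coverings. Sets of finite capacity have coverings of arbitrarily small cost, because the tails of $a$ tend to zero. This treats distributions, measures and $\sigma$-finite sets at once. Second, the example needs no tree. We sample a given density at $n$ consecutive dyadic scales and average the $n$ results. The average is close to the original density and has a small support, so the step can be iterated.

Several ingredients are borrowed, although we prove all of them. Lemma~\ref{sum} is a special case of the $J$-method of real interpolation~\cite{BL}. Lemma~\ref{partition} is a variant of the partition of unity of Harvey and Polking~\cite{HP}, and we use it as in the theory of removable singularities. Lemma~\ref{sample} is essentially \cite[Lemma~3.2]{D1} with an arbitrary density in place of a cube. The idea that many different scales must be present in each covering is also from~\cite{D1,D2}, where the scales are assigned to different branches of the tree. Averaging over scales and iterating an approximation step are familiar devices in constructions of thin sets (see, for instance,~\cite{LO,Korner}).

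Section~\ref{Pre} fixes the notation and states two technical lemmas. Section~\ref{caps} compares the capacity with the cost of coverings. Theorems~\ref{distr} and~\ref{meas} are proved in Section~\ref{UP}, and Theorem~\ref{example} in Section~\ref{Ex}. The two lemmas are proved in Section~\ref{tech}. Section~\ref{gen}, which the main proofs do not use, answers a question from~\cite{D2}.

\section{Preliminaries and notation}\label{Pre}

From now on $2<p<\infty$, $1\leqslant q<\infty$ and $\alpha=\frac{2d}{p}$. The notation $X\lesssim Y$ means $X\leqslant CY$, where $C$ depends only on $d$ and the exponents. Any further dependence is shown by a subscript. We use $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$.

A \emph{density} is a non-negative function in $C_0^\infty(\R^d)$ with integral one. We fix a density $\eta$ supported in the open unit ball and put $\eta_k(x)=2^{kd}\eta(2^kx)$. A \emph{family of balls} is an at most countable family of open balls with radii of the form $2^{-k}$, $k\geqslant0$. The number of its balls of radius $2^{-k}$ is denoted by $N_k$.

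We need only the following textbook facts about Lorentz spaces (see~\cite[Section~1.4]{Grafakos}):
\begin{equation}\label{rearr}
(F+G)^*(2t)\leqslant F^*(t)+G^*(t),\qquad F^*(t)\leqslant t^{-\frac1r}\|F\|_{L_r},
\end{equation}
\begin{equation}\label{holder}
\int_{\R^d}|FG|\leqslant\|F\|_{L_{p,q}}\|G\|_{L_{p',q'}},
\end{equation}
and the fact that $L_{p,q}$ is a Banach space under an equivalent norm. By~\eqref{holder}, it embeds continuously into the space of tempered distributions.

The first lemma is used in both directions of the theorem.

\begin{Le}\label{sum}
Let $1\leqslant r_0<\rho<r_1<\infty$ and $1\leqslant\tau\leqslant\infty$. Assume that finitely many functions $F_k$, indexed by integers, satisfy
\begin{equation}\label{block}
\|F_k\|_{L_r}\leqslant\lambda_k2^{kd(\frac1r-\frac1\rho)}\qquad\text{for } r=r_0\text{ and } r=r_1.
\end{equation}
Then $\|\sum_kF_k\|_{L_{\rho,\tau}}\lesssim\|\lambda\|_{\ell_\tau}$.
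\end{Le}

\begin{Le}\label{partition}
For every finite family of balls there are functions $\varphi_k\in C_0^\infty(\R^d)$, $k\geqslant 0$, such that
\begin{enumerate}[1)]
\item $\varphi_k$ is supported in the union of the balls of radius $2^{-k}$, each dilated three times about its center;
\item $|\partial^\gamma\varphi_k|\lesssim2^{k|\gamma|}$ for $|\gamma|\leqslant d$;
\item $\sum_k\varphi_k$ takes values in $[0,1]$ and equals $1$ on every ball of the family.
\end{enumerate}
\end{Le}

\section{Capacities and the cost of a covering}\label{caps}

Fix a tempered distribution $\zeta$ with $\hat\zeta\in L_{p,q}$. For $k\geqslant0$ and $\varphi\in C_0^\infty(\R^d)$, put
\begin{equation}
\|\varphi\|_{(k)}=2^{k(\frac d2-\frac dp)}\max_{|\gamma|\leqslant d}2^{-k|\gamma|}\|\partial^\gamma\varphi\|_{L_2},
\qquad
a_k=\sup_{\|\varphi\|_{(k)}\leqslant1}|\langle\zeta,\varphi\rangle|.
\end{equation}

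\begin{Le}\label{ak}
The sequence $a=\{a_k\}$ belongs to $\ell_q$.
\end{Le}

\begin{proof}
Let $\|\varphi_k\|_{(k)}\leqslant1$. By the Plancherel theorem, $\|(1+2^{-k}|\xi|)^d\hat\varphi_k\|_{L_2}\lesssim2^{k(\frac dp-\frac d2)}$. Since $\|(1+2^{-k}|\xi|)^{-d}\|_{L_2}\lesssim2^{\frac{kd}{2}}$, it follows that
\begin{equation}
\|\hat\varphi_k\|_{L_2}\lesssim2^{kd(\frac12-\frac1{p'})},\qquad\|\hat\varphi_k\|_{L_1}\lesssim2^{kd(1-\frac1{p'})}.
\end{equation}
Take a finitely supported non-negative sequence $\lambda$. Inequality~\eqref{holder} and Lemma~\ref{sum} with $(r_0,\rho,r_1,\tau)=(1,p',2,q')$ give
\begin{equation}
\Big|\sum_k\lambda_k\langle\zeta,\varphi_k\rangle\Big|
\leqslant\|\hat\zeta\|_{L_{p,q}}\Big\|\sum_k\lambda_k\hat\varphi_k\Big\|_{L_{p',q'}}
\lesssim\|\hat\zeta\|_{L_{p,q}}\|\lambda\|_{\ell_{q'}}.
\end{equation}
The supremum of the left-hand side over all choices of the $\varphi_k$ is $\sum_k\lambda_ka_k$. Hence $a\in\ell_q$ by duality.
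\end{proof}

\begin{Def}
The cost of a family of balls is the number
\begin{equation}
\sum_ka_k\big(N_k2^{-k\alpha}\big)^{\frac12}\qquad(\text{with }0\cdot\infty=0).
\end{equation}
A set is negligible if, for every $\eps>0$, it is covered by a family of balls whose radii and cost are less than $\eps$.
\end{Def}

\begin{St}\label{negl}
Every set that is $\sigma$-finite for $\mathcal{H}_{\alpha,\frac{q'}{2}}$ is negligible.
\end{St}

\begin{proof}
The square root is subadditive, so the cost of a countable union of families is at most the sum of their costs. Therefore a countable union of negligible sets is negligible. A point is negligible because $a_k2^{-\frac{k\alpha}{2}}\to0$, and hence so is any countable set.

It remains to consider a set $A$ with $\mathcal{H}_{\alpha,\frac{q'}{2}}(A)<\infty$. Given $n$, cover $A$ by sets of diameter less than $2^{-n}$ for which the quantity in~\eqref{NH} is at most $\mathcal{H}_{\alpha,\frac{q'}{2}}(A)+1$. Replace each set whose diameter lies in $\Delta_k$ by the ball of radius $2^{-k}$ centered at one of its points. Then $N_k=0$ for $k<n$, and the $\ell_{q'}$ norm of $\{(N_k2^{-k\alpha})^{\frac12}\}_k$ is bounded by a constant $C_A$ independent of $n$. By H\"older's inequality, the cost of these balls is at most
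\begin{equation}
C_A\Big(\sum_{k\geqslant n}a_k^q\Big)^{\frac1q},
\end{equation}
which tends to zero by Lemma~\ref{ak}. The balls cover $A$ up to the sets of diameter zero. These contain at most countably many points, which can be covered at an arbitrarily small extra cost.
\end{proof}

\section{Proof of Theorems~\ref{distr} and~\ref{meas}}\label{UP}

\begin{Le}\label{cutoff}
Let $K$ be a negligible compact set and let $0<\eps<1$. There is a function $\Phi_\eps\in C_0^\infty(\R^d)$ with values in $[0,1]$ that equals $1$ near $K$, vanishes outside the $4\eps$-neighborhood of $K$, and satisfies
\begin{equation}
|\langle\zeta,u\Phi_\eps\rangle|\lesssim_u\eps\qquad\text{for every }u\in C_0^\infty(\R^d).
\end{equation}
\end{Le}

\begin{proof}
Cover $K$ by a family of balls with radii and cost less than $\eps$. We may assume that the family is finite and that each ball meets $K$. Put $\Phi_\eps=\sum_k\varphi_k$, with $\varphi_k$ from Lemma~\ref{partition}. Only the last inequality needs a proof. For $|\gamma|\leqslant d$ we have $|\partial^\gamma(u\varphi_k)|\lesssim_u2^{k|\gamma|}$, and the support of $\varphi_k$ has volume $\lesssim N_k2^{-kd}$. Thus
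\begin{equation}
\|u\varphi_k\|_{(k)}\lesssim_u2^{k(\frac d2-\frac dp)}\big(N_k2^{-kd}\big)^{\frac12}=\big(N_k2^{-k\alpha}\big)^{\frac12},
\end{equation}
and $|\langle\zeta,u\Phi_\eps\rangle|\leqslant\sum_ka_k\|u\varphi_k\|_{(k)}\lesssim_u\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{distr}]
Let $u\in C_0^\infty(\R^d)$. The compact set $K=\supp\zeta\cap\supp u$ is negligible by Proposition~\ref{negl}. The function $u(1-\Phi_\eps)$ vanishes near $\supp\zeta$, so $\langle\zeta,u\rangle=\langle\zeta,u\Phi_\eps\rangle$. The right-hand side tends to zero with $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{meas}]
Take $\zeta=\mu$. If $K$ is compact and negligible, then $\Phi_\eps\to\chi_K$ pointwise. Dominated convergence and Lemma~\ref{cutoff}, with $u=1$ on the $4$-neighborhood of $K$, give $\mu(K)=\lim_{\eps\to0}\langle\mu,\Phi_\eps\rangle=0$.

A $\sigma$-finite set $A$ is negligible by Proposition~\ref{negl}. Let $W_n$ be the union of a family of balls that covers $A$ and has radii and cost less than $\frac1n$. Then $G=\bigcap_nW_n$ is a negligible Borel set containing $A$. The measure $\mu$ vanishes on the compact subsets of $G$, and by regularity on all its Borel subsets. Hence $|\mu|(G)=0$.
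\end{proof}

\section{Examples of measures with $\hat\mu\in L_{p,q}$}\label{Ex}

\subsection{Random sampling}

Fix an even integer $m>p$.

\begin{Le}\label{sample}
For every density $f$ and all $k,M\in\mathbb{N}$ there are points $x_1,\dots,x_M\in\supp f$ such that the density $g(x)=\frac1M\sum_{j=1}^M\eta_k(x-x_j)$ satisfies
\begin{equation}
\|\hat g-\hat f\hat\eta_k\|_{L_r}\lesssim M^{-\frac12}2^{\frac{kd}{r}}\qquad\text{for }r=2\text{ and }r=m.
\end{equation}
\end{Le}

\begin{proof}
Choose the points independently at random with distribution $f(x)dx$. Then
\begin{equation}
\hat g(\xi)-\hat f(\xi)\hat\eta_k(\xi)=\frac{\hat\eta(2^{-k}\xi)}{M}\sum_{j=1}^MY_j,\qquad Y_j=e^{-2\pi ix_j\cdot\xi}-\hat f(\xi).
\end{equation}
For fixed $\xi$ the variables $Y_j$ are independent, have mean zero, and are bounded by $2$. Expand $|\sum_jY_j|^r$ for even $r$. A term has zero mean unless each of its indices occurs at least twice, and there are at most $(\frac r2)^rM^{\frac r2}$ terms of the latter kind. So $\mathbb{E}|\sum_jY_j|^r\leqslant r^rM^{\frac r2}$, and integration in $\xi$ gives
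\begin{equation}
\mathbb{E}\|\hat g-\hat f\hat\eta_k\|^r_{L_r}\leqslant r^r\|\hat\eta\|_{L_r}^rM^{-\frac r2}2^{kd}.
\end{equation}
By Markov's inequality, for each of $r=2$ and $r=m$ the quantity under the expectation exceeds three times this bound with probability at most $\frac13$. Some choice of the points avoids both events.
\end{proof}

\begin{Cor}\label{mix}
Let $f$ be a density and let $I$ be a finite set of integers greater than $n\geqslant 0$. For $k\in I$, let $M_k\in\mathbb{N}$ and $w_k\geqslant0$, where $\sum_{k\in I}w_k=1$. Put $c_k=M_k2^{-k\alpha}$. Then there is a density $g$ with
\begin{equation}\label{error}
\|\hat g-\hat f\|_{L_{p,q}}\lesssim\Big(\sum_{k\in I}\big(w_kc_k^{-\frac12}\big)^q\Big)^{\frac1q}+C_f2^{-n},
\end{equation}
whose support lies in a union $V$ of open balls centered in $\supp f$, with $M_k$ balls of radius $2^{-k}$ for each $k\in I$. The constant $C_f$ does not depend on $n$, $I$, $M_k$ or $w_k$.
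\end{Cor}

\begin{proof}
Let $g_k$ be the density from Lemma~\ref{sample} with $M=M_k$, and let $g=\sum_kw_kg_k$. Its support is as required, and
\begin{equation}
\hat g-\hat f=\sum_{k\in I}w_k(\hat g_k-\hat f\hat\eta_k)+\hat f\sum_{k\in I}w_k(\hat\eta_k-1).
\end{equation}
Since $M_k^{-\frac12}2^{\frac{kd}{r}}=c_k^{-\frac12}2^{kd(\frac1r-\frac1p)}$, Lemma~\ref{sum} with $(r_0,\rho,r_1,\tau)=(2,p,m,q)$ estimates the first sum. The second term is bounded pointwise by $2\pi2^{-n}|\xi||\hat f(\xi)|$, and $|\xi|\hat f(\xi)$ belongs to $L_{p,q}$ because it decays rapidly.
\end{proof}

\subsection{The limit measure}

\begin{St}\label{step}
Let $q>1$ and $\frac{q'}{2}<\beta<\infty$. Let $f$ be a density supported in an open set $U$, and let $\eps>0$. Then there are a density $g$ and an open set $V$ such that
\begin{equation}
\supp g\subset V\subset\overline V\subset U,\qquad\|\hat g-\hat f\|_{L_{p,q}}<\eps,\qquad\mathcal{H}_{\alpha,\beta}(V,\eps)<\eps.
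\end{equation}
\end{St}

\begin{proof}
The assumption on $\beta$ allows us to pick $\theta$ with $\frac1\beta<\theta<\frac2{q'}$. Apply Corollary~\ref{mix} with
\begin{equation}
I=\{n+1,\dots,2n\},\qquad w_k=\frac1n,\qquad M_k=\lceil n^{-\theta}2^{k\alpha}\rceil.
\end{equation}
For large $n$ we have $n^{-\theta}\leqslant c_k\leqslant2n^{-\theta}$, $\overline V\subset U$, and all the balls have diameter less than $\eps$. Balls of different radii have their diameters in different intervals $\Delta_l$. Therefore
\begin{equation}
\|\hat g-\hat f\|_{L_{p,q}}\lesssim n^{\frac\theta2-\frac1{q'}}+C_f2^{-n},\qquad
\mathcal{H}_{\alpha,\beta}(V,\eps)\leqslant\sum_{k\in I}(2^\alpha c_k)^\beta\lesssim n^{1-\theta\beta}.
\end{equation}
Both bounds tend to zero as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Start with $f_0=\eta$ and the open unit ball $U_0$. Repeated use of Proposition~\ref{step} gives densities $f_j$ and open sets $U_j$, $j\geqslant 1$, with
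\begin{equation}
\supp f_j\subset U_j\subset\overline{U_j}\subset U_{j-1},\qquad\|\hat f_j-\hat f_{j-1}\|_{L_{p,q}}<2^{-j},\qquad\mathcal{H}_{\alpha,\beta}(U_j,2^{-j})<2^{-j}.
\end{equation}
The set $S=\bigcap_j\overline{U_j}=\bigcap_jU_j$ is compact, and $\mathcal{H}_{\alpha,\beta}(S)=0$. A subsequence of the measures $f_j(x)dx$ converges weakly to a probability measure $\mu$ supported in $S$. The functions $\hat f_j$ converge in $L_{p,q}$. Both kinds of convergence imply convergence of tempered distributions, so the limit of the $\hat f_j$ is $\hat\mu$. Thus $\hat\mu\in L_{p,q}$.
\end{proof}

\section{Proof of the technical lemmas}\label{tech}

\subsection*{Proof of Lemma~\ref{sum}}

Let $F=\sum_kF_k$, $j\in\mathbb{Z}$ and $t=2^{jd}$. Split the sum at $k=j$. By~\eqref{rearr} and~\eqref{block},
\begin{equation}
t^{\frac1\rho}F^*(2t)\leqslant t^{\frac1\rho-\frac1{r_0}}\sum_{k\leqslant j}\|F_k\|_{L_{r_0}}+t^{\frac1\rho-\frac1{r_1}}\sum_{k>j}\|F_k\|_{L_{r_1}}
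\leqslant\sum_k\lambda_k2^{-\kappa|j-k|},
\end{equation}
where $\kappa=d\min(\frac1{r_0}-\frac1\rho,\frac1\rho-\frac1{r_1})>0$. Since $F^*$ is monotone, the $\ell_\tau$ norm in $j$ of the left-hand side is comparable to $\|F\|_{L_{\rho,\tau}}$. By Young's convolution inequality, the $\ell_\tau$ norm of the right-hand side is $\lesssim\|\lambda\|_{\ell_\tau}$.\qed

\subsection*{Proof of Lemma~\ref{partition}}

Let $E_k$ be the union of the balls of radius $2^{-k}$, each dilated twice, and let $\psi_k=\chi_{E_k}*\eta_k$. This function takes values in $[0,1]$, equals $1$ on the balls of radius $2^{-k}$, and is supported in their triples. Also $|\partial^\gamma\psi_k|\lesssim2^{k|\gamma|}$ for $|\gamma|\leqslant d$. Put
\begin{equation}
\varphi_k=\psi_k\prod_{0\leqslant j<k}(1-\psi_j).
\end{equation}
Property 1) is clear, and 3) follows from $\sum_k\varphi_k=1-\prod_k(1-\psi_k)$. To get 2), let $l=|\gamma|\leqslant d$ and apply the Leibniz rule. The $l$ differentiations fall on factors with some numbers $j_1,\dots,j_l\in\{0,\dots,k\}$. At most $d$ factors are differentiated, and the others lie in $[0,1]$. Hence
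\begin{equation}
|\partial^\gamma\varphi_k|\lesssim\sum_{j_1,\dots,j_l=0}^k2^{j_1+\dots+j_l}\leqslant2^{(k+1)l}\lesssim 2^{k|\gamma|}.
\end{equation}
\qed

\section{A generalization}\label{gen}

Let $h$ be a continuous non-decreasing function on $[0,\infty)$ with $h(0)=0$ and $0<h(2t)\leqslant Ch(t)$ for $t>0$. Denote by $\Lambda_h$ the Hausdorff measure with gauge $h$. Question~1 of~\cite{D2}, left open there for $q>2$, asks for which $h$ a $\Lambda_h$-null compact set can support a measure with Fourier transform in $L_{p,q}$. Unequal weights in Corollary~\ref{mix} give the answer. In this section constants may depend on $h$.

\begin{Th}
Let $2<p<\infty$ and $2<q<\infty$. A probability measure $\mu$ with $\hat\mu\in L_{p,q}(\R^d)$ and with compact support of zero $\Lambda_h$ measure exists if and only if
\begin{equation}\label{div}
\int_0^1\Big(\frac{t^{2d/p}}{h(t)}\Big)^{\frac{q}{q-2}}\frac{dt}{t}=\infty.
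\end{equation}
\end{Th}

The necessity of~\eqref{div} also follows from Theorem~1.7 and Proposition~3.5 of~\cite{D2}.

\begin{proof}
Put $s=\frac q{q-2}$ and $v_k=2^{-k\alpha}/h(2^{-k})$. Condition~\eqref{div} means that $v\notin\ell_s$.

Assume that $v\in\ell_s$, and take $\zeta=\mu$ in Section~\ref{caps}. By H\"older's inequality, the cost of a family of balls is at most
\begin{equation}
\|a\|_{\ell_q}\|v\|_{\ell_s}^{\frac12}\Big(\sum_kN_kh(2^{-k})\Big)^{\frac12}.
\end{equation}
Passing from coverings to balls as in Proposition~\ref{negl}, we see that $\Lambda_h$-null sets are negligible. By Section~\ref{UP}, they are $\mu$-null.

Now assume that $v\notin\ell_s$. The series $\sum_kv_k^s$ still diverges if we keep only those $k$ for which $v_k\geqslant2^{-\frac{k\alpha}{2}}$, that is, $h(2^{-k})\leqslant2^{-\frac{k\alpha}{2}}$. Given $n$, choose a finite set $I$ of such $k>n$ with $\sigma=\sum_{k\in I}v_k^s\geqslant n$. For $\delta>0$, apply Corollary~\ref{mix} with $w_k=v_k^s/\sigma$ and $M_k=\lceil\delta w_kv_k2^{k\alpha}\rceil$. Since $c_k\geqslant\delta w_kv_k$ and $(s-1)\frac q2=s$, we obtain
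\begin{equation}
\sum_{k\in I}\big(w_kc_k^{-\frac12}\big)^q\leqslant\delta^{-\frac q2}\sigma^{1-\frac q2},\qquad
\sum_{k\in I}M_kh(2^{-k})\leqslant\delta+\sum_{k>n}2^{-\frac{k\alpha}{2}}.
\end{equation}
Choose $\delta$ small and then $n$ large. This gives Proposition~\ref{step} with its last condition replaced by the following one: $V$ is a union of balls $B$ of diameter less than $\eps$ with $\sum h(\diam B)<\eps$. The iteration from the proof of Theorem~\ref{example} then produces $\mu$.
\end{proof}

\end{document}
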